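\documentclass[11pt]{article}

\usepackage[left=1in,right=1in,top=1in,bottom=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\FF}{\mathcal F}
\newcommand{\XX}{\mathcal X}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\KL}[2]{\mathrm D(#1\,\|\,#2)}
\newcommand{\va}{\mathbf a}
\newcommand{\vb}{\mathbf b}
\newcommand{\vc}{\mathbf c}
\newcommand{\vm}{\mathbf m}
\newcommand{\vu}{\mathbf u}
\newcommand{\vt}{\boldsymbol\tau}

\title{Near-perfect matchings in spread families and permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The spread lemma finds about $r/\log k$ disjoint members in an $r$-spread family of $k$-sets. We give a method that loses neither the logarithm nor a constant factor. We show that fractional packings of sufficiently spread families can be rounded, even when the sets are so large that two random members typically intersect. This gives an approximate matching--cover duality and an Erd\H os matching bound for every spread class of permutations, up to matchings of linear size. We also show that $((1+o(1))s)^k$ sets of size $k$ force a sunflower with $s$ petals whenever $s\to\infty$ and $s\ge(\log k)^6$. The base is asymptotically optimal.
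\end{abstract}

\section{Introduction}

A \emph{matching} in a family of sets $\FF$ is a collection of pairwise disjoint members, and $\nu(\FF)$ is the largest size of a matching. We put $\FF[S]:=\{F\in\FF:S\subset F\}$ and $\FF(S):=\{F\setminus S:F\in\FF[S]\}$. The \emph{maximum degree} $\Delta(\FF)$ is the largest size of a star $\FF[\{x\}]$. Logarithms are natural.

The Erd\H os Matching Conjecture~\cite{Er} predicts how large a $k$-uniform family with $\nu(\FF)<s$ can be. Chi, Sun and Wang~\cite{CSW} recently proved it for fixed $k$ and large $s$. When $k$ is fixed, problems of this kind can be passed to their fractional relaxations. The reason is the theorem of Frankl, R\"odl and Pippenger~\cite{FR}, in the form given by Kahn~\cite{Ka}: a fractional matching with small codegrees can be rounded with a loss of $1-o(1)$. The extension to growing $k$ in~\cite{ABKV} needs relative codegrees that are exponentially small in $k$.

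For large $k$, the main tool is spreadness. A random set $A$ is \emph{$r$-spread} if $\Pr[S\subset A]\le r^{-|S|}$ for all $S$, and a family is $r$-spread if its uniformly random member is. The spread lemma of Alweiss, Lovett, Wu and Zhang~\cite{ALWZ}, as refined in~\cite{FKNP,Rao,BCW}, gives $\nu(\FF)=\Omega(r/\log k)$ for an $r$-spread $k$-uniform family. The fractional matching number of such a family is at least $r$.

Permutations are a natural place to study this gap. We regard a permutation in $\Sigma_n$ as the set of its $n$ cells $(i,\sigma(i))\in[n]^2$. The family $\Sigma_n$ is $(n/e)$-spread, and its relative codegrees are of order $1/n$. The averaging argument of Deza and Frankl~\cite{DF} shows that $\nu(\FF)<s$ implies $|\FF|\le(s-1)(n-1)!$. The case of equality was settled for $s=2$ in~\cite{CK,LM}. Inozemtsev, Kolupaev and Kupavskii~\cite{IKK} settled it for $s\le n/(2^{17}\log n)$, using the spread approximations of Kupavskii and Zakharov~\cite{KZ}. In the same range, they proved a Hilton--Milner theorem, an analogue for derangements, and an approximate bound for general spread classes of permutations. They asked whether the logarithm can be removed. Cao and Zhang~\cite{CZ} have since characterized equality in $\Sigma_n$ for all $s$. Their proof averages over Latin squares, and so does not apply to general classes.

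Our first result is a rounding theorem that needs no symmetry and has the best possible constant.

\begin{theorem}\label{round}
For every $\varepsilon>0$, the following holds for all large $n$. Let $A_1,\dots,A_s$, $s\le n$, be $n^{0.99}$-spread random subsets of a finite set, each of size at most $n^{1.4}$. Suppose that
\[
\sum_{i=1}^s\Pr[x\in A_i]\le1-\varepsilon\qquad\text{for every element }x.
\]
Then one can choose a set from the support of each $A_i$ so that the $s$ chosen sets are pairwise disjoint.
\end{theorem}

We cannot replace $1-\varepsilon$ by $1+\varepsilon$, as is shown by $n$ uniformly random $n$-subsets of $[n^2-1]$. Theorem~\ref{round} implies that every $n^{0.99}$-spread family $\FF\subset\Sigma_n$ satisfies
\[
\nu(\FF)\ge\lfloor(1-\varepsilon)|\FF|/\Delta(\FF)\rfloor .
\]
In particular, if $|\FF|\ge n^{-0.009}n!$ and all $n^2$ cells have the same degree, then $\FF$ contains the rows of a Latin rectangle with $(1-o(1))n$ rows.

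The theorem also turns spread embeddings into packings. For example, a random copy in $K_n$ of an $n$-vertex tree of bounded degree is $\Omega(n)$-spread. Hence any such trees with at most $(1-\varepsilon)\binom n2$ edges in total pack into $K_n$. This last fact is known, see~\cite{FS} and the references there, but here it requires no further argument.

Next, we describe the matching-free subfamilies of an arbitrary spread class of permutations. For a weight function $w$ on the cells, write $w(\sigma):=\sum_iw(i,\sigma(i))$. If $w\ge0$ has total weight less than $s$, then the permutations with $w(\sigma)\ge1$ contain no matching of size $s$. The converse is approximately true.

\begin{theorem}\label{perm}
For every $\varepsilon>0$, the following holds for all large $n$ and all $s\le n$. Let $\XX\subset\Sigma_n$ be $n^{0.995}$-spread, and let $\FF\subset\XX$ satisfy $\nu(\FF)<s$. Then there is $w:[n]^2\to\mathbb R_{\ge0}$ of total weight at most $(1+\varepsilon)s$ such that $w(\sigma)\ge1$ for all but at most $n^{-0.005}|\XX|$ members $\sigma$ of $\FF$. Consequently,
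\[
|\FF|\le\big((1+\varepsilon)s+n^{0.995}\big)\Delta(\XX).
\]
\end{theorem}

The last bound is asymptotically tight when $s/n^{0.995}\to\infty$ and some row has $s-1$ stars of size $(1-o(1))\Delta(\XX)$. This is the case for derangements and for cyclic permutations. Thus Theorem~\ref{perm} covers all the values of $s$ that lie beyond the range of~\cite{IKK}. Unlike the results of~\cite{IKK} for $\Sigma_n$ and for derangements, it is asymptotic and does not determine the cases of equality.

Our method also applies to sunflowers, and here $k$ may be far larger than the spreadness. A \emph{sunflower with $s$ petals} consists of $s$ distinct sets whose pairwise intersections are all equal. Erd\H os and Rado~\cite{ER} conjectured that $C(s)^k$ sets of size $k$ force such a sunflower, and gave a family of $(s-1)^k$ sets without one. The spread lemma shows that $(Cs\log k)^k$ sets suffice~\cite{ALWZ,Rao,BCW}. Kostochka, R\"odl and Talysheva~\cite{KRT} showed that $(1+o(1))s^k$ sets suffice when $k$ is fixed and $s\to\infty$. We determine the correct base as soon as $s$ is polylogarithmic in $k$.

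\begin{theorem}\label{sun}
For every $\varepsilon>0$ there is $s_0$ such that the following holds. If $s\ge\max\{s_0,(\log k)^6\}$, then any family of more than $((1+\varepsilon)s)^k$ sets of size $k$ contains a sunflower with $s$ petals.
\end{theorem}

Theorem~\ref{sun} gives nothing new for fixed $s$. We have not optimized the exponents in the three theorems. It would be interesting to prove Theorem~\ref{round} for sets of any size polynomial in $n$.

Let us outline the method. For any set $V$ and any nonempty $A\in\FF$, the set $V\cup A$ contains a larger matching of $\FF$ than $V\setminus A$ does. Take $V$ to be a random set with independent elements. If we could replace a random $A\in\FF$ by a set with independent elements and the same marginals, then each new member of the matching would cost exactly its fractional share of the density of $V$. This replacement fails in general, because $V\cup A$ may reveal some elements of $A$. Our main technical result, Theorem~\ref{dom}, shows that it is valid after we fix a small kernel and reweight the remaining sets.

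Several ingredients have precedents. The likelihood ratio of a planted set was used by Mossel, Niles-Weed, Sun and Zadik~\cite{MNSZ} to prove the spread lemma. The removal of a kernel comes from spread approximations~\cite{KZ}. Decompositions of measures into nearly product pieces at a small cost in entropy are due to Eldan~\cite{El} and Austin~\cite{Au}. The replacement is carried out one coordinate at a time, as in Lindeberg's method.

In Section~\ref{sect_dom}, we compare spread sets with product measures. Section~\ref{sect_sun} contains the proof of Theorem~\ref{sun}, and Section~\ref{sect_round} contains the proofs of Theorems~\ref{round} and~\ref{perm}.

\section{Spread sets and product measures}\label{sect_dom}

All sets are subsets of a finite set $X$. For a measure $\mu$ on $2^X$, let $\mu[S]$ be the mass of the sets containing $S$, and put $\mu[x]:=\mu[\{x\}]$. For $\va\in[0,1]^X$, let $V_\va$ contain each $x$ with probability $a_x$, independently. We identify numbers with constant vectors, and perform operations and comparisons on vectors coordinatewise. Random sets are independent unless we say otherwise. A function $F:2^X\to\mathbb R$ is \emph{admissible} if
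\[
\partial_xF(Y):=F(Y\cup\{x\})-F(Y\setminus\{x\})\in[0,1]\qquad\text{for all }x,Y.
\]

We need the spread lemma only at the end of the proof of Theorem~\ref{round}.

\begin{theorem}[Spread lemma, \cite{ALWZ,FKNP,Rao}; see \cite{Be} for this form]\label{spread}
There is a constant $C_0$ with the following property. If $A$ is an $r$-spread random set of size at most $k$, $\gamma\in(0,1/2)$ and $p\ge C_0r^{-1}\log(k/\gamma)$, then $V_p$ contains a set from the support of $A$ with probability at least $1-\gamma$.
\end{theorem}

We write $\KL{\cdot}{\cdot}$ for the relative entropy of two measures, or of the laws of two random sets. We use its nonnegativity and three standard inequalities.
\begin{enumerate}[label=(E\arabic*)]
\item\label{DV} (Variational formula.) $\KL{P'}{P}\ge\E_{P'}\log\psi-\log\E_P\psi$ for $\psi\ge0$.
\item\label{Pin} (Pinsker.) $1-\E_P\min\{1,dP'/dP\}\le\sqrt{\KL{P'}{P}/2}$.
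\item\label{Sh} (Shearer.) If $U$ is any random set, and $I$ is independent of $U$ and $V_\va$ and contains each element with probability at most $\kappa$, then $\KL{U\cap I}{V_\va\cap I}\le\kappa\,\KL{U}{V_\va}$.
\end{enumerate}
To see~\ref{Sh}, expand $\KL U{V_\va}$ by the chain rule in a fixed order. For a fixed $I$, convexity bounds the left-hand side by the sum of the terms indexed by $I$. Now average over $I$.

The first lemma finds a piece of a spread measure in which no spread part is easy to detect after adding random noise.

\begin{lemma}\label{reg}
Let $0<q<q_1\le Q<1$, $0<p<1$, $\lambda>0$ and $M\ge1$. Let $\mu$ be a probability measure on sets of size at most $k$ with $\mu[S]\le Mq^{|S|}$ for all $S$. Then there are a set $T$ and a random set $B\subset X\setminus T$, with law $\beta$, such that $T\cup B$ always lies in the support of $\mu$ and the following hold:
\begin{enumerate}[label=(\roman*)]
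\item $|T|\log(q_1/q)\le\log M+\lambda kQ/p$;
\item $\beta[S]\le q_1^{|S|}$ for all $S$;
\item if $B'$ has a law $\beta'$ supported in the support of $\beta$, always contains a set $S$, and $B'\setminus S$ is $(1/Q)$-spread, then
\[
\KL{V_p\cup B'}{V_p\cup B}\le|S|\log(1/p)+\lambda^{-1}\KL{\beta'}{\beta}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For a probability measure $\omega$ on $2^X$, put
\[
Z_\omega(Y):=\sum_{A'\subset Y}\omega(A')p^{-|A'|},\qquad \phi_\omega(A):=\E\log Z_\omega(V_p\cup A).
\]
Thus $Z_\omega$ is the density of the law of $V_p\cup A'$, $A'\sim\omega$, with respect to the law of $V_p$. Put $c:=1+Q(1/p-1)$. If $\omega$ is $(1/Q)$-spread, then for every set $A$
\begin{equation}\label{overlap}
\E Z_\omega(V_p\cup A)=\E_{A'\sim\omega}\,p^{-|A\cap A'|}=\sum_{S\subset A}(1/p-1)^{|S|}\omega[S]\le c^{|A|}.
\end{equation}
By Jensen's inequality, $\phi_\omega(A)\le|A|Q/p$.

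Consider the triples $(T,\pi,\omega)$ in which $\pi$ is a probability measure on those sets in the support of $\mu$ that contain $T$, and $\omega$ is a $(1/Q)$-spread probability measure on $2^X$. Choose one that maximizes
\[
J(T,\pi,\omega):=\lambda\,\E_{A\sim\pi}\phi_\omega(A)-\KL\pi\mu+|T|\log(1/q_1).
\]
The maximum exists, since $J$ is upper semicontinuous on a compact set. Let $B:=A\setminus T$, where $A\sim\pi$.

The triple $(\emptyset,\mu,\omega_0)$, where $\omega_0$ is concentrated on the empty set, has $J=0$. So the maximum is nonnegative. Also, $\KL\pi\mu\ge\log(1/\mu[T])\ge|T|\log(1/q)-\log M$. Together with the bound on $\phi_\omega$, this gives~(i).

For any maximizing triple, optimality in $\pi$ shows that $\pi$ is proportional to $\mu e^{\lambda\phi_\omega}$ on its support. Hence, for every $\pi'$ supported there,
\begin{equation}\label{gibbs}
J(T,\pi',\omega)=J(T,\pi,\omega)-\KL{\pi'}{\pi}.
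\end{equation}
If $\beta[S]>0$, let $\pi'$ be $\pi$ conditioned on containing $S$. Then
\[
0\ge J(T\cup S,\pi',\omega)-J(T,\pi,\omega)=\log\beta[S]+|S|\log(1/q_1),
\]
which is~(ii).

We now identify an optimal $\omega$. For $Y\supset T$, we have $Z_\omega(Y)=c_\omega Z_{\tilde\omega}(Y)$. Here $\tilde\omega$ is a probability measure on subsets of $X\setminus T$, and $c_\omega=\E_{A'\sim\omega}p^{-|A'\cap T|}\le c^{|T|}$ by~\eqref{overlap}. Nonnegativity of relative entropy gives
$\E\log Z_{\tilde\omega}(V_p\cup B)\le\E\log Z_\beta(V_p\cup B)$.
Both bounds are attained when $\omega$ is the law of $B\cup(V_Q\cap T)$, which is $(1/Q)$-spread by~(ii). We may therefore assume that $\omega$ is this law.

To prove~(iii), let $\pi'$ be the law of $T\cup B'$, and let $\omega'$ be the law of $(B'\setminus S)\cup(V_Q\cap T)$. Then $\omega'$ is $(1/Q)$-spread. For $Y\supset T\cup S$, we have $Z_\omega(Y)=c^{|T|}Z_\beta(Y)$ and $Z_{\omega'}(Y)=c^{|T|}p^{|S|}Z_{\beta'}(Y)$. Thus
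\[
J(T,\pi',\omega')-J(T,\pi',\omega)=\lambda\big(\KL{V_p\cup B'}{V_p\cup B}-|S|\log(1/p)\big).
\]
By maximality and~\eqref{gibbs}, the left-hand side is at most $\KL{\pi'}\pi=\KL{\beta'}\beta$.
\end{proof}

The next theorem says that adding such a piece to a random set costs only slightly more than its marginals.

\begin{theorem}\label{dom}
For every $\eta\in(0,1/4)$ there is $C$ such that the following holds. Let $N\ge3$, $M\ge1$, $q>0$ and $Cq^2\log^4N\le\alpha\le q$. Let $\mu$ be a probability measure on sets of size at most $k$ with $\mu[S]\le Mq^{|S|}$ for all $S$. Then there are a set $T$ and a random set $B\subset X\setminus T$ such that $T\cup B$ always lies in the support of $\mu$ and, with $b_x:=\Pr[x\in B]$ and $\hat\vb:=(1+\eta)\vb+\alpha$, the following hold:
\begin{enumerate}[label=(\roman*)]
\item $|T|\le C\log M+Ck\,\dfrac{q^2}{\alpha}\log(1/\alpha)\log^5N$;
\item $\vb\le(1+\eta)q$;
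\item if $F,G$ are admissible and $\eta\le\va\le\va+\hat\vb\le1-\eta$, then
\[
\E G(V_{\va+\hat\vb})-\E F(V_\va)\ \ge\ \E\min_{Y\subset X}\big(G(Y\cup B)-F(Y\setminus B)\big)-\frac{2k}N .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Fix $\zeta\in(0,1/100]$ such that
\begin{equation}\label{zeta}
\zeta\log(1/\zeta)+5\zeta<(1-2\zeta)\log(1+\eta).
\end{equation}
Put
\[
\delta:=\frac1{2N},\quad p:=\frac{\eta\zeta^2}{\log(1/\delta)},\quad q_1:=(1+\eta)q,\quad q_2:=\frac{q_1}{p^2},\quad Q:=\frac{q_2^2}\alpha,\quad\lambda:=\frac{\log(1/\alpha)}\zeta .
\]
The hypothesis implies $Cq\log^4N\le1$. So, for large $C$, we have $\alpha\le q_1\le q_2\le Q<1$, $q_2\le\zeta p$ and $\lambda\ge1/\zeta$. Take $T$, $B$ and $\beta$ from Lemma~\ref{reg}. Then~(i) and~(ii) hold.

The main part of the proof is the following inequality. Let $V=V_\vc$ with $\vc\ge\eta$, let $x\in X$, and let $g:2^X\to[0,1]$ be a function that does not depend on the coordinate $x$. We claim that
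\begin{equation}\label{flat}
\E\big[\one_{x\in B}\,g(V\cup B)\big]\le\hat b_x\,\E g(V\cup B)+2\delta b_x .
\end{equation}
Put $u(B):=\E_Vg(V\cup B)$ and $\bar u:=\E u(B)$. We may assume that $\bar u>0$. Define a measure $\rho$ of total mass at most $1$ by
\[
\rho(B):=\beta(B)\,\frac{u(B)}{\bar u}\,\one_{u(B)\ge\delta}.
\]

\textbf{Step 1: estimating $u(B)$ from $V_p\cup B$.}
Write $V=W\cup V'$, where $W=V_p$ and $V'=V_{(\vc-p)/(1-p)}$. Put $h(Y):=\E g(Y\cup V')$ and $\psi:=\zeta+h/\bar u$. Then $\psi$ does not depend on the coordinate $x$, and $\E\psi(W\cup B)=1+\zeta$.

Fix a set $B$ with $u=u(B)\ge\delta$, and put $H:=h(W\cup B)/u$. Let $U$ have the law of $V$ reweighted by $g(V\cup B)/u$, so that $\KL UV\le\log(1/\delta)$. The pair $(W,V)$ has the same law as $(V\cap I,V)$, where $I=V_{p/\vc}$. Hence $H$ is the density of $U\cap I$ with respect to $W$. By~\ref{Sh}, we have $\KL{U\cap I}W\le(p/\eta)\log(1/\delta)=\zeta^2$. By~\ref{Pin}, the variable $\vartheta:=\min\{H,1\}$ satisfies $\E\vartheta\ge1-\zeta$.

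Write $y:=u/\bar u$. Concavity of the logarithm gives
\[
\log\psi(W\cup B)=\log(\zeta+yH)\ge\log\big((1-\vartheta)\zeta+\vartheta y\big)\ge\log\zeta+\vartheta\log(y/\zeta).
\]
If $y\ge\zeta$, then taking expectations yields
\begin{equation}\label{est}
\E_W\log\psi(W\cup B)\ge(1-\zeta)\log\frac{u(B)}{\bar u}-\zeta\log(1/\zeta).
\end{equation}
If $y<\zeta$, then~\eqref{est} follows from $\psi\ge\zeta$.

\textbf{Step 2: an inequality for the links of $\rho$.}
Let $\rho[S]>0$, and let $B'$ have the law $\beta'$ obtained by restricting $\rho$ to the sets containing $S$ and normalizing. Put $\Lambda:=\E\log(u(B')/\bar u)$. Then $\KL{\beta'}\beta=\Lambda+\log(1/\rho[S])$. Since $\KL{\beta'}\beta\ge\log(1/\beta[S])$, we get
\begin{equation}\label{Lam}
\Lambda\ge\log(\rho[S]/\beta[S]).
\end{equation}
Put $e_S:=\E\big[\psi(W\cup B)\one_{S\subset W\cup B}\big]$. Applying~\ref{DV} to the function $\psi(Y)\one_{S\subset Y}$ and using~\eqref{est}, we obtain
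\[
\KL{W\cup B'}{W\cup B}\ge(1-\zeta)\Lambda-\zeta\log(1/\zeta)-\log e_S .
\]
Suppose that $B'\setminus S$ is $(1/Q)$-spread and $\Lambda\ge0$. Comparing the last display with Lemma~\ref{reg}(iii) and using $1/\lambda\le\zeta$, we get
\begin{equation}\label{link}
(1-2\zeta)\Lambda\le\zeta\log(1/\zeta)+\log\frac{e_S}{p^{|S|}}+\frac1\lambda\log\frac1{\rho[S]} .
\end{equation}
Note that the last term is at most $\zeta|S|$ whenever $\rho[S]\ge\alpha^{|S|}$.

\textbf{Step 3: $\rho[S]\le q_2^{|S|}$ for all $S$.}
Otherwise, take an inclusion-maximal $S$ with $\rho[S]>q_2^{|S|}$. It is nonempty. By maximality, $B'\setminus S$ is $(1/q_2)$-spread, and hence $(1/Q)$-spread. By~\eqref{Lam} and Lemma~\ref{reg}(ii), we have $\Lambda\ge2|S|\log(1/p)$. Since $e_S\le1+\zeta$, inequality~\eqref{link} gives
\[
(1-4\zeta)|S|\log(1/p)\le\zeta\log(1/\zeta)+\zeta+\zeta|S| .
\]
This is impossible, because $p\le\zeta\le1/100$.

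\textbf{Step 4: proof of~\eqref{flat}.}
The left-hand side of~\eqref{flat} is $\E[\one_{x\in B}u(B)]\le\rho[x]\bar u+\delta b_x$. If~\eqref{flat} fails, then
\[
\rho[x]>(1+\eta)b_x+\alpha\qquad\text{and}\qquad\delta b_x<\rho[x]\bar u .
\]
By the second inequality and Step~3, $\E[\one_{x\in B}u(B)]\le2q_2\bar u$. Take $S=\{x\}$ in Step~2. For nonempty $S'\not\ni x$, Step~3 gives $\beta'[S']\le q_2^{|S'|+1}/\alpha\le Q^{|S'|}$, so $B'\setminus S$ is $(1/Q)$-spread. By~\eqref{Lam}, we have $\Lambda\ge\log(1+\eta)$. Finally, $\psi$ does not depend on the coordinate $x$, and so
\[
e_S\le p\,\E\psi(W\cup B)+\E\big[\one_{x\in B}\psi(W\cup B)\big]\le p(1+\zeta)+\zeta b_x+2q_2\le p(1+4\zeta).
\]
Now~\eqref{link} contradicts~\eqref{zeta}. This proves~\eqref{flat}.

\textbf{Step 5: replacing $B$ by a product set.}
Let $R:=V_{\hat\vb}$, let $V=V_\vc$ with $\eta\le\vc\le1-\eta$, and order $X$ linearly. We replace $R$ by $B$ one coordinate at a time. For an admissible $G$, this gives
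\[
\E G(V\cup B)-\E G(V\cup R)=\sum_x(1-c_x)\,\E\big[(\one_{x\in B}-\hat b_x)\,\partial_xG(V\cup B_{<x}\cup R_{>x})\big],
\]
where the subscripts denote restrictions to the elements before or after $x$. Apply~\eqref{flat} with $g(Y):=\E\,\partial_xG\big(Y_{<x}\cup(V\cup R)_{>x}\big)$. It shows that the term indexed by $x$ is at most $2\delta b_x$. Therefore
\[
\E G(V\cup B)\le\E G(V\cup R)+k/N.
\]
Applying this to the admissible function $Y\mapsto-F(X\setminus Y)$ and to the random set $X\setminus V$, we also get
\[
\E F(V\setminus B)\ge\E F(V\setminus R)-k/N.
\]
Take $\vc:=\va/(1-\hat\vb)$, which lies between $\va$ and $\va+\hat\vb$. Then $V\setminus R$ has the law of $V_\va$, and $V\cup R$ has the law of $V_{\va+\hat\vb}$. Subtracting the two inequalities gives~(iii).
\end{proof}

\section{Proof of Theorem~\ref{sun}}\label{sect_sun}

For sunflowers, a single application of Theorem~\ref{dom} is enough, because the set $T$ can be added to the kernel of the sunflower.

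Put $q:=1/((1+\varepsilon)s)$, and fix $\eta\in(0,1/4)$ with $(1+4\eta)/(1+\varepsilon)\le1-2\eta$. Let $\FF$ be $k$-uniform with $|\FF|>q^{-k}$. Choose an inclusion-maximal set $K$ with $|\FF[K]|\ge q^{|K|}|\FF|$. Then $|\FF[K]|>1$, and so $k':=k-|K|\ge1$. By maximality, $\FF(K)$ is $(1/q)$-spread.

Apply Theorem~\ref{dom} to the uniform measure on $\FF(K)$, with $M=1$, $\alpha=\eta q$ and $N=4ks$. For large $s$, we have $\log N\le2s^{1/6}$. Hence the condition on $\alpha$ holds, and
\[
|T|=O_\varepsilon\big(k's^{-1}\log s\,\log^5N\big)=O_\varepsilon\big(k's^{-1/6}\log s\big)<k'.
\]
Thus $B$ is never empty. Moreover, $s\hat\vb\le s(1+4\eta)q\le1-2\eta$.

Let $F(Y)$ be the largest number of pairwise disjoint sets from the support of $B$ that are contained in $Y$. This function is admissible, and $F(Y\cup B)\ge F(Y\setminus B)+1$ for every $Y$. Apply Theorem~\ref{dom}(iii) with $G=F$ and $\va=\eta+j\hat\vb$, for $j=0,\dots,s-1$. Summing, we obtain
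\[
\E F(V_{\eta+s\hat\vb})\ge s(1-2k/N)=s-\tfrac12 .
\]
So the support of $B$ contains $s$ pairwise disjoint sets. Adding $K\cup T$ to each of them gives a sunflower in $\FF$. \qed

\section{Proofs of Theorems~\ref{round} and~\ref{perm}}\label{sect_round}

Here the kernels have to be packed as well, and the marginals $\vb$ vary from piece to piece. We deal with both issues by treating the sets in batches. The marginals average out within a batch, while the union of the kernels in a batch is small enough for a second moment argument. For an admissible $F$, put $I_F(\va):=\sum_x\E\,\partial_xF(V_\va)$.

\begin{lemma}\label{small}
Let $F$ be admissible and $\eta\le\va\le1-\eta$. Let $T$ be a $(1/q)$-spread random set of size at most $k$, where $kq\le\eta$, and put $\tau_x:=\Pr[x\in T]$. Then
\[
\big|\E F(V_\va\cup T)-\E F(V_\va\cup V_{\vt})\big|\le\frac{2kq}\eta\sqrt{I_F(\va)} .
\]
The same bound holds with both unions replaced by set differences.
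\end{lemma}

\begin{proof}
Put $\chi_S(Y):=\prod_{x\in S}(\one_{x\in Y}-a_x)/a_x$. These functions are orthogonal with respect to the law of $V_\va$, and $\|\chi_S\|_2^2\le\eta^{-|S|}$. The densities of $V_\va\cup T$ and $V_\va\cup V_{\vt}$ are $\sum_S\Pr[S\subset T]\chi_S$ and $\sum_S\tau^S\chi_S$, where $\tau^S:=\prod_{x\in S}\tau_x$. Their difference $\Phi$ has no terms with $|S|\le1$. Each of the sums $\sum_{|S|=j}\Pr[S\subset T]^2$ and $\sum_{|S|=j}(\tau^S)^2$ is at most $(kq)^j/j!$. Hence
\[
\|\Phi\|_2^2\le2\sum_{j\ge2}\frac{(kq/\eta)^j}{j!}\le4(kq/\eta)^2 .
\]
The function $\Phi$ has mean zero, and $\operatorname{Var}F(V_\va)\le I_F(\va)$ by the Efron--Stein inequality. The first bound now follows from the Cauchy--Schwarz inequality. The second follows by taking complements.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{round}]
We may assume that $\varepsilon<1$. Put
\[
\eta:=\varepsilon/10,\quad q:=n^{-0.99},\quad k:=n^{1.4},\quad\alpha:=\eta/n,\quad t:=n^{0.43},\quad\ell:=\lceil n^{0.025}\rceil,\quad\theta:=\ell\alpha .
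\]
Implied constants may depend on $\varepsilon$. Let $\FF_i$ be the support of $A_i$.

\textbf{Step 1: decomposition into pieces.}
A \emph{piece} is a pair $(T,B)$ given by Theorem~\ref{dom} for the above $\eta,q,k,\alpha$, with $M=n$ and $N=n^3$. The kernel of a piece satisfies $|T|=O(n^{0.42}\log^6n)$, and so $|T|\le t$.

Start with the law of $A_i$. As long as the remaining measure has mass at least $1/n$, its normalization satisfies the hypothesis of Theorem~\ref{dom}. Take a piece, and subtract the largest multiple of the law of $T\cup B$ that leaves the measure nonnegative. The support shrinks each time, so the process stops. Discard the final remainder and renormalize.

We may thus assume that $A_i=T_i\cup B_i$ is sampled by first choosing a random piece and then sampling its set $B_i$. The choices are independent for different $i$. After this change, $A_i$ is $(1/(2q))$-spread and $\sum_i\Pr[x\in A_i]\le1-\varepsilon+2/n$. Let $\vb_i$ and $\hat\vb_i$ be the vectors associated with the chosen piece. They are random, and $\vb_i\le2q$.

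\textbf{Step 2: batches.}
Let $F_i(Y)$ be the largest size of a set $J\subset[i]$ for which $Y$ contains pairwise disjoint members of the families $\FF_j$, $j\in J$, one from each. The function $F_i$ is admissible and takes values in $[0,n]$. We have $F_i\ge F_{i-1}$, and
\begin{equation}\label{gain}
F_i(Y\cup A)\ge F_{i-1}(Y\setminus A)+1\qquad\text{for all }A\in\FF_i\text{ and }Y\subset X.
\end{equation}
Split $[s]$ into at most $n/\ell+1$ intervals of length at most $\ell$, called \emph{batches}. Let $\xi$ be uniformly distributed in $[\eta,2\eta]$. We assign to each batch a starting vector $\va$, beginning with $\va=\xi$. If a batch $\mathcal I=\{i_0+1,\dots,i_1\}$ starts at $\va$, then the next one starts at
\[
\va^+:=\va+(1+\eta)\vm+3\theta,\qquad\text{where } m_x:=\sum_{i\in\mathcal I}\Pr[x\in A_i].
\]
All these vectors are at most $2\eta+(1+\eta)(1-\varepsilon)+3\eta+o(1)\le1-3\eta$. We shall prove that
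\begin{equation}\label{batch}
\E F_{i_1}(V_{\va^+})\ge\E F_{i_0}(V_\va)+|\mathcal I|-O(n^{-0.01}),
\end{equation}
where the expectations include the choice of $\xi$.

\textbf{Step 3: the kernels of a batch.}
Put $T:=\bigcup_{i\in\mathcal I}T_i$. This random set has size at most $\ell t$ and, by independence, is $(1/(2\ell q))$-spread. Put $z:=2\ell^2tq=O(n^{-0.51})$. Let $\vt$ be the vector of marginals of $T$, and let $\vu:=\E\sum_{i\in\mathcal I}\vb_i$. Then $\vt+\vu\le\vm$ and $\vt\le2\ell q=o(1)$. Define
\[
\vc:=\va/(1-\vt),\qquad\vc^+:=\vc+(1+\eta)\vu+3\theta .
\]
We have $\eta\le\vc\le\vc^+\le1-\eta$. The set $V_\vc\setminus V_{\vt}$ has the law of $V_\va$. The set $V_{\vc^+}\cup V_{\vt}$ is a product set with density vector $\vc^+(1-\vt)+\vt\le\va^+$.

Every coordinate of $\vc$ and $\vc^+$ is an affine function of $\xi$ with slope at least $1$. Hence the derivative of $\E F_i(V_\vc)$ with respect to $\xi$ is at least $I_{F_i}(\vc)$. Integrating, we see that the average of $I_{F_i}(\vc)$ over $\xi$ is at most $n/\eta$. The same holds for $\vc^+$. Since $z\sqrt n=O(n^{-0.01})$, Lemma~\ref{small} gives
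\begin{equation}\label{kern}
\begin{aligned}
\E F_{i_0}(V_\va)&\le\E F_{i_0}(V_\vc\setminus T)+O(n^{-0.01}),\\
\E F_{i_1}(V_{\va^+})&\ge\E F_{i_1}(V_{\vc^+}\cup T)-O(n^{-0.01}).
\end{aligned}
\end{equation}

\textbf{Step 4: the remaining parts of a batch.}
Call the choice of pieces \emph{good} if the kernels $T_i$, $i\in\mathcal I$, are pairwise disjoint and $\sum_{i\in\mathcal I}\vb_i\le\vu+\theta$. We check that it is good with probability $1-O(n^{-0.5})$. Some two kernels intersect with probability at most $z$. For $x\in X$, the sum $L_x:=\sum_{i\in\mathcal I}b_{i,x}$ has independent terms in $[0,2q]$ and mean $u_x$, and $\sum_xu_x\le\ell k$. We distinguish two kinds of elements.
\begin{itemize}
\item There are at most $\ell kn^5$ elements with $u_x\ge n^{-5}$. For each of them, Hoeffding's inequality gives $\Pr[L_x>u_x+\theta]\le\exp(-\theta^2/(2\ell q^2))=\exp(-\Omega(n^{0.005}))$.
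\item Let $u_x<n^{-5}$. Since $\theta\ge4q$, the event $L_x>\theta$ implies $\sum_{i\ne j}b_{i,x}b_{j,x}\ge L_x(L_x-2q)\ge\theta^2/2$. By Markov's inequality, it has probability at most $2u_x^2/\theta^2$. The sum over these elements is at most $2n^{-5}\ell k/\theta^2=O(1/n)$.
\end{itemize}

Fix $\xi$ and a good choice of pieces. For $i_0\le i\le i_1$, define the admissible function
\[
G_i(Y):=F_i\big((Y\setminus T)\cup T_{i_0+1}\cup\dots\cup T_i\big).
\]
Then $G_{i_0}(Y)=F_{i_0}(Y\setminus T)$ and $G_{i_1}(Y)=F_{i_1}(Y\cup T)$. For $i\in\mathcal I$, we always have $G_i(Y\cup B_i)\ge G_{i-1}(Y\setminus B_i)$. If $B_i\cap T=\emptyset$, then~\eqref{gain}, applied with $A=T_i\cup B_i$, improves this inequality by $1$ for every $Y$. The probability that $B_i$ meets $T$ is at most $2q\ell t\le z$.

Apply Theorem~\ref{dom}(iii) to $G_{i-1}$, $G_i$ and $B_i$ successively for $i\in\mathcal I$, starting from the vector $\vc$. Each application increases the density vector by $\hat\vb_i$ and gains at least $1-z-2k/N$. By goodness, $\vc+\sum_{i\in\mathcal I}\hat\vb_i\le\vc^+$, so all the applications are valid. We get
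\[
\E F_{i_1}(V_{\vc^+}\cup T)-\E F_{i_0}(V_\vc\setminus T)\ge|\mathcal I|\big(1-O(n^{-0.5})\big).
\]
For a choice of pieces that is not good, the left-hand side is still nonnegative, by monotonicity. Averaging over the pieces and over $\xi$, and using~\eqref{kern}, we obtain~\eqref{batch}.

\textbf{Step 5: completing the matching.}
Summing~\eqref{batch} over the $O(n^{0.975})$ batches gives
\[
\E F_s(V_{1-\eta})\ge s-O(n^{0.965}).
\]
Put $h:=\lceil n^{0.98}\rceil$. Partition $X$ at random into sets $V,W_1,\dots,W_h$, placing each element independently in $V$ with probability $1-\eta$ and in each $W_j$ with probability $\eta/h$. By Markov's inequality, $F_s(V)\ge s-h$ with probability $1-o(1)$. By Theorem~\ref{spread} with $\gamma=n^{-3}$ and the union bound, with probability $1-o(1)$ every $W_j$ contains a member of every $\FF_i$. Fix a partition with both properties. All but at most $h$ of the families have pairwise disjoint members inside $V$. For the remaining families, take members inside different sets $W_j$.
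\end{proof}

\begin{proof}[Proof of Theorem~\ref{perm}]
Put $h:=\lceil n^{-0.005}|\XX|\rceil$. If $|\FF|<h$, then take $w=0$. Otherwise, let $\mathcal P$ be the set of probability measures on $\FF$ that give mass at most $1/h$ to each permutation. For $\mu\in\mathcal P$ and nonempty $S$, we have
\[
\mu[S]\le n^{0.005}\,n^{-0.995|S|}\le n^{-0.99|S|}.
\]
Since $\nu(\FF)<s$, Theorem~\ref{round}, applied to $s$ copies of $\mu$, shows that $\mu[x]>1/((1+\varepsilon)s)$ for some cell $x$.

The set $\mathcal P$ is convex and compact. By the minimax theorem, there is a probability vector $v$ on the cells such that $\sum_xv_x\mu[x]>1/((1+\varepsilon)s)$ for all $\mu\in\mathcal P$. Put $w:=(1+\varepsilon)s\,v$. Then $\E_{\sigma\sim\mu}w(\sigma)>1$ for all $\mu\in\mathcal P$. Fewer than $h$ members of $\FF$ have $w(\sigma)<1$, since otherwise the uniform measure on $h$ of them would violate this inequality. Finally,
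\[
|\FF|\le\sum_{\sigma\in\XX}w(\sigma)+n^{-0.005}|\XX|\le(1+\varepsilon)s\,\Delta(\XX)+n^{0.995}\Delta(\XX),
\]
because the stars of one row cover $\XX$, and so $|\XX|\le n\Delta(\XX)$.
\end{proof}

\end{document}
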